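# A short proof of the existence of random gradient states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotar and Külske proved that two disordered gradient models admit shift-covariant gradient Gibbs measures of every tilt: model A, with a centered random field, in $d\ge3$, and model B, with random potentials, in $d\ge1$. We give a short, self-contained proof of their theorem. The random field is the divergence of a stationary square-integrable field on the bonds, so model A is itself a model with stationary random potentials. For all such models, existence follows from one elementary energy bound and one weak limit. For model A, no smoothness, evenness or upper bound on the second derivative of the potential is needed.

## 1. Introduction

### 1.1. The setup

An effective interface is described by heights $\varphi:\mathbb Z^d\to\mathbb R$. Let
$$\mathcal E:=\{(x,x+e_i):x\in\mathbb Z^d,\ 1\le i\le d\}$$
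be the set of positively oriented bonds, and put $\nabla\varphi(b):=\varphi(y)-\varphi(x)$ for $b=(x,y)$. For finite $\Lambda\subset\mathbb Z^d$, let $\mathcal E_\Lambda$ be the set of bonds with at least one endpoint in $\Lambda$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation with respect to the disorder. The two models are as follows.

**(A)** The disorder is an i.i.d. field $\xi=(\xi(x))_{x\in\mathbb Z^d}$ with $\mathbb E\,\xi(0)^2<\infty$, and
$$H_\Lambda[\xi](\varphi):=\sum_{b\in\mathcal E_\Lambda}V(\nabla\varphi(b))+\sum_{x\in\Lambda}\xi(x)\varphi(x).$$
The potential $V$ is continuous, and for some $A>0$ and $B\in\mathbb R$,
$$V(s)\ge As^2-B,\qquad s\in\mathbb R. \tag{1.1}$$

**(B)** The disorder is a stationary family $\mathbf V=(V_b)_{b\in\mathcal E}$ of random continuous functions, and
$$H_\Lambda[\mathbf V](\varphi):=\sum_{b\in\mathcal E_\Lambda}V_b(\nabla\varphi(b)).$$
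There are constants $A,C_2>0$ and integrable random variables $B_b$ such that almost surely
$$As^2-B_b\le V_b(s)\le C_2s^2,\qquad s\in\mathbb R. \tag{1.2}$$

These contain the models of Cotar and Külske [4], who assume in addition that the potentials are even and $C^2$, that $V''\le C_2$ in model A, and that the potentials are i.i.d. in model B. Any constant factor in front of the field term can be absorbed into $\xi$.

### 1.2. Gradient Gibbs measures

We give the definitions for model A. For any other kind of disorder, only the symbol $\xi$ changes.

Let $\chi\subset\mathbb R^{\mathcal E}$ be the set of all gradients $\nabla\varphi$, with the product topology. It consists of the configurations with zero circulation around every plaquette, so it is closed and hence Polish. Values on reversed bonds are given by antisymmetry. For $u\in\mathbb R^d$, the flat configuration of tilt $u$ is $\rho_u(x,x+e_i):=u_i$.

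We extend each $f\in\mathbb R^\Lambda$ by zero outside $\Lambda$. The finite-volume measure with boundary condition $\rho=\nabla\psi$ is defined by
$$\int\mu_\Lambda^\rho[\xi](\mathrm d\eta)F(\eta):=\frac1Z\int_{\mathbb R^\Lambda}F(\rho+\nabla f)\,e^{-H_\Lambda[\xi](\psi+f)}\,\mathrm df,$$
where $Z$ is the normalization. It does not depend on the choice of $\psi$. By Fubini's theorem these kernels are consistent:
$$\int\mu_\Lambda^\rho[\xi](\mathrm d\eta)\,\mu_\Delta^\eta[\xi]=\mu_\Lambda^\rho[\xi]\qquad\text{for }\Delta\subset\Lambda. \tag{1.3}$$

The shift by $v\in\mathbb Z^d$ acts by $(\tau_v\xi)(x):=\xi(x-v)$ and $(\tau_v\eta)(b):=\eta(b-v)$, and likewise on every family indexed by sites or bonds. We write $\tau_v\mu$ for the image of a measure $\mu$ under $\tau_v$.

**Definition 1.1.** A *shift-covariant random gradient Gibbs measure* is a measurable map $\xi\mapsto\mu[\xi]$ into the probability measures on $\chi$ with the following two properties. First, almost surely the DLR equations hold:
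$$\int\mu[\xi](\mathrm d\rho)\,\mu_\Lambda^\rho[\xi]=\mu[\xi]\qquad\text{for all finite }\Lambda. \tag{1.4}$$
Second, for every $\xi$,
$$\mu[\tau_v\xi]=\tau_v\mu[\xi]\qquad\text{for all }v\in\mathbb Z^d. \tag{1.5}$$

**Remark 1.2.** It is enough to prove (1.5) almost surely. The set of $\xi$ satisfying (1.5) is measurable and shift-invariant. If we redefine $\mu[\xi]:=\delta_{\rho_0}$ off this set, then (1.5) holds everywhere.

### 1.3. Main results

The following statement contains the main theorem of [4], which is Theorem 1.7 there.

**Theorem 1.3.** *Let $u\in\mathbb R^d$.*

(a) *(Model A) If $d\ge3$ and $\mathbb E\,\xi(0)=0$, there is a shift-covariant random gradient Gibbs measure such that, for every bond $b=(x,y)$,*
$$\mathbb E\int\mu[\xi](\mathrm d\eta)\,\eta(b)=\langle u,y-x\rangle,\qquad \mathbb E\int\mu[\xi](\mathrm d\eta)\,\eta(b)^2<\infty. \tag{1.6}$$

(b) *(Model B) The same holds, with $\mathbf V$ in place of $\xi$, for every $d\ge1$.*

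Without disorder, Funaki and Spohn [9] constructed gradient Gibbs measures of every tilt for uniformly convex potentials. Van Enter and Külske [8] showed that a random field destroys them in $d=2$.

The proof of existence in [4] obtains tightness from Gaussian comparison, surface tension bounds and Green's function estimates. It then makes the quenched measures converge almost surely, using Komlós's theorem [12], a diagonal argument and a second average over volumes. A boundary estimate identifies the tilt.

Later work has either built on this construction or treated special potentials. The construction is reused in [5] and adapted in [3]. It is remarked in [5] that stationarity suffices in model B and that periodic boundary conditions may be used. Dario [6] proves convergence of the finite-volume measures in model A for uniformly convex $V$, symmetric fields and $d\ge4$. Buchholz and Cotar [2] treat disordered mixtures of Gaussians at zero tilt.

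Our proof has three steps.

1. We bound the energy for an arbitrary family of bond potentials. The partition function is bounded below by the integral over a unit cube, and the upper bound uses only the bonds in one direction.
2. We take one weak limit of the *joint* law of disorder and gradients, and condition on the disorder. The quenched measures never have to converge. Both (1.4) and (1.5) follow from uniqueness of conditional distributions, and the tilt is exactly $u$ before the limit is taken.
3. We write $\xi$ as the divergence of a stationary field $h$ on the bonds. Model A then has the same kernels as the model with potentials $V(s)+h(b)s$, so it needs no existence proof of its own. This is the only step that uses $d\ge3$.

Several ingredients are borrowed. From [4] we keep the average over translated boxes (see also [10, Chapter 5]), the use of Jensen's inequality on an exponential moment, and the dominated convergence argument for the kernels. Conditioning a limiting joint law on the disorder is the method of Aizenman and Wehr [1]; see also Newman and Stein [14]. Bounding a partition function along a spanning forest is a standard device for random surfaces; see [15].

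The divergence equation is due to van Enter and Külske [8], who used it as an obstruction to existence. Up to normalization, our $h$ is the mean gradient of the Gaussian model computed there. Its finite-volume version is used in the gradient estimates of Dario, Harel and Peled [7]. What appears to be new is the use of $h$ to reduce model A exactly to a model with random potentials, and the resulting common proof. No result of these papers is assumed below.

Section 2 collects the tools. Section 3 treats stationary random potentials and deduces Theorem 1.3(b). Section 4 deduces Theorem 1.3(a). The Appendix, which is not needed for the theorem, shows that the reduction has a converse.

## 2. Preliminary notions

### 2.1. Measures on Polish spaces

We use two textbook results; see, for example, [11].

* **Prokhorov's theorem.** A tight sequence of probability measures on a Polish space has a weakly convergent subsequence.
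* **Disintegration.** Let $Q$ be a probability measure on a product of two Polish spaces, with first marginal $\mathbb P$. Then $Q(\mathrm d\omega,\mathrm d\eta)=\mathbb P(\mathrm d\omega)\mu[\omega](\mathrm d\eta)$ for some probability kernel $\mu$. Any two such kernels agree for $\mathbb P$-almost every $\omega$.

### 2.2. Environments and their kernels

Fix $u\in\mathbb R^d$ and $a>0$, and put $R:=|u|+1$. An *environment* is a family $\omega=(U_b,M_b)_{b\in\mathcal E}$ with $U_b\in C(\mathbb R)$ and $M_b\in[0,\infty)$ such that
$$U_b(s)\ge as^2-M_b\quad\text{for all }s,\qquad U_b(s)\le M_b\quad\text{for }|s|\le R. \tag{2.1}$$
Give $C(\mathbb R)$ the topology of locally uniform convergence. The set $\Omega$ of environments is closed in $(C(\mathbb R)\times[0,\infty))^{\mathcal E}$, so it is Polish.

Let $\mu_\Lambda^\rho[\omega]$ be the kernels of the Hamiltonian $\sum_{b\in\mathcal E_\Lambda}U_b(\nabla\varphi(b))$. They are well defined by (2.1) and the next lemma, in which
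$$D_\Lambda(\eta):=\sum_{b\in\mathcal E_\Lambda}\eta(b)^2.$$

**Lemma 2.1.** *For finite $\Lambda$, $\rho\in\chi$ and $c>0$,*
$$\int_{\mathbb R^\Lambda}e^{-cD_\Lambda(\rho+\nabla f)}\,\mathrm df\le(\pi/c)^{|\Lambda|/2}.$$

*Proof.* For $x\in\Lambda$, put $t_x:=\rho(x,x+e_1)+f(x+e_1)-f(x)$. Then $D_\Lambda(\rho+\nabla f)\ge\sum_{x\in\Lambda}t_x^2$. If $\Lambda$ is ordered by increasing first coordinate, the affine map $f\mapsto t$ is triangular with diagonal entries $-1$. It therefore preserves Lebesgue measure, and the integral is at most $(\int_{\mathbb R} e^{-ct^2}\mathrm dt)^{|\Lambda|}$. ∎

**Lemma 2.2.** *If $G$ is bounded and continuous on $\Omega\times\chi$, then so is*
$$T_\Lambda G(\omega,\rho):=\int\mu_\Lambda^\rho[\omega](\mathrm d\eta)\,G(\omega,\eta).$$

*Proof.* Boundedness is clear. The function $T_\Lambda G$ is a ratio of two integrals over $f\in\mathbb R^\Lambda$, with positive denominator. If $(\omega^n,\rho^n)\to(\omega,\rho)$, both integrands converge pointwise. By (2.1),
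$$U_b^n\big(\rho^n(b)+\nabla f(b)\big)\ge\tfrac a2\nabla f(b)^2-a\rho^n(b)^2-M_b^n,$$
and the last two terms are bounded in $n$. Both integrands are thus dominated by a constant times $e^{-\frac a2D_\Lambda(\nabla f)}$, which is integrable by Lemma 2.1. Dominated convergence gives the claim. ∎

## 3. Model B

We prove the following more general result, which will also cover model A. Put $b_i:=(0,e_i)$.

**Theorem 3.1.** *Let $d\ge1$, and let $\mathbb P$ be a shift-invariant probability measure on $\Omega$ with $\mathbb EM_b<\infty$ for all $b$. Then there is a shift-covariant random gradient Gibbs measure $\omega\mapsto\mu[\omega]$ such that, for all $b\in\mathcal E$,*
$$\mathbb E\int\mu[\omega](\mathrm d\eta)\,\eta(b)=\rho_u(b),\qquad\mathbb E\int\mu[\omega](\mathrm d\eta)\,\eta(b)^2\le K, \tag{3.1}$$
*where*
$$K:=|u|^2+\frac4a\sum_{i=1}^d\mathbb EM_{b_i}+\frac1a\Big|\log\frac{2\pi}a\Big|.$$

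### 3.1. Tightness of the joint laws

**Lemma 3.2.** *For every $\omega\in\Omega$ and every finite $\Lambda$,*
$$\int\mu_\Lambda^{\rho_u}[\omega](\mathrm d\eta)\,D_\Lambda(\eta)\le\frac4a\sum_{b\in\mathcal E_\Lambda}M_b+\frac{|\Lambda|}a\log\frac{2\pi}a.$$

*Proof.* Let $m:=\sum_{b\in\mathcal E_\Lambda}M_b$. If $f\in[0,1]^\Lambda$, then $|\rho_u(b)+\nabla f(b)|\le R$ for all $b$, so the energy is at most $m$. Hence $Z\ge e^{-m}$. Jensen's inequality, the lower bound in (2.1) and Lemma 2.1 now give
$$\begin{aligned}
\exp\Big(\frac a2\int\mu_\Lambda^{\rho_u}[\omega](\mathrm d\eta)\,D_\Lambda(\eta)\Big)
&\le\int\mu_\Lambda^{\rho_u}[\omega](\mathrm d\eta)\,e^{\frac a2D_\Lambda(\eta)}\\
&\le e^{2m}\int_{\mathbb R^\Lambda}e^{-\frac a2D_\Lambda(\rho_u+\nabla f)}\,\mathrm df
\le e^{2m}\Big(\frac{2\pi}a\Big)^{|\Lambda|/2}.
\end{aligned}$$
Take logarithms. ∎

Let $\Lambda_N:=[-N,N]^d\cap\mathbb Z^d$. Sample $\omega$ from $\mathbb P$, sample $\eta$ from $\mu_{\Lambda_N}^{\rho_u}[\omega]$, and shift both by a uniform point of the slightly larger box $\Lambda_{N+1}$. The resulting law $Q_N$ on $\Omega\times\chi$ is given by
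$$Q_N(G):=\frac1{|\Lambda_{N+1}|}\sum_{x\in\Lambda_{N+1}}\mathbb E\int\mu_{\Lambda_N}^{\rho_u}[\omega](\mathrm d\eta)\,G(\tau_x\omega,\tau_x\eta). \tag{3.2}$$
Since $\tau_x\mu_\Lambda^{\rho_u}[\omega]=\mu_{\Lambda+x}^{\rho_u}[\tau_x\omega]$ and $\mathbb P$ is shift-invariant, we also have
$$Q_N(G)=\frac1{|\Lambda_{N+1}|}\sum_{x\in\Lambda_{N+1}}\mathbb E\int\mu_{\Lambda_N+x}^{\rho_u}[\omega](\mathrm d\eta)\,G(\omega,\eta). \tag{3.3}$$
In particular, the first marginal of $Q_N$ is $\mathbb P$.

**Proposition 3.3.** *For all $N$, all $1\le i\le d$ and all $b\in\mathcal E$,*
$$Q_N(\eta(b_i))=u_i,\qquad Q_N(\eta(b)^2)\le K.$$
*Moreover, the sequence $(Q_N)$ is tight.*

*Proof.* In (3.2) we have $\eta=\rho_u+\nabla f$ with $f$ supported in $\Lambda_N$. Thus $\eta=\rho_u$ outside $\mathcal E_{\Lambda_N}$, and
$$\sum_{x\in\Lambda_{N+1}}\eta(b-x)^2\le D_{\Lambda_N}(\eta)+|u|^2|\Lambda_{N+1}|.$$
Every bond of $\mathcal E_{\Lambda_N}$ has the form $b_j+x$ with $x\in\Lambda_{N+1}$, so Lemma 3.2 gives $Q_N(\eta(b)^2)\le K$.

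Next, both $e_i-\Lambda_{N+1}$ and $-\Lambda_{N+1}$ contain the support of $f$. Therefore
$$\sum_{x\in\Lambda_{N+1}}\big(\eta(b_i-x)-u_i\big)=\sum_{x\in\Lambda_{N+1}}\big(f(e_i-x)-f(-x)\big)=0,$$
which gives $Q_N(\eta(b_i))=u_i$.

Finally, each coordinate $\eta(b)$ is tight and $\chi$ is closed in the countable product $\mathbb R^{\mathcal E}$, so the second marginals are tight. The first marginal is one fixed measure on a Polish space. Hence $(Q_N)$ is tight. ∎

### 3.2. Existence of shift-covariant measures with given tilt

*Proof of Theorem 3.1.* By Prokhorov's theorem, a subsequence of $(Q_N)$ converges weakly to some $Q$. The first marginal of $Q$ is $\mathbb P$, so we can disintegrate:
$$Q(\mathrm d\omega,\mathrm d\eta)=\mathbb P(\mathrm d\omega)\,\mu[\omega](\mathrm d\eta).$$
We show that $\mu$ has the required properties. Let $G$ be continuous on $\Omega\times\chi$ with $|G|\le1$.

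*The DLR equations.* Fix a finite set $\Delta$. By (1.3), replacing $G$ by $T_\Delta G$ does not change those terms of (3.3) for which $\Delta\subset\Lambda_N+x$. Hence
$$|Q_N(T_\Delta G)-Q_N(G)|\le\frac{2\,|\{x\in\Lambda_{N+1}:\Delta\not\subset\Lambda_N+x\}|}{|\Lambda_{N+1}|}\longrightarrow0.$$
By Lemma 2.2 we may pass to the limit and obtain $Q(T_\Delta G)=Q(G)$. This says that $\omega\mapsto\int\mu[\omega](\mathrm d\rho)\,\mu_\Delta^\rho[\omega]$ is another disintegration of $Q$. It therefore equals $\mu[\omega]$ almost surely. There are countably many $\Delta$, so (1.4) follows.

*Covariance.* Fix $v\in\mathbb Z^d$ and let $\tau_v$ act on both coordinates. By (3.2),
$$|Q_N(G\circ\tau_v)-Q_N(G)|\le\frac{2\,|(\Lambda_{N+1}+v)\setminus\Lambda_{N+1}|}{|\Lambda_{N+1}|}\longrightarrow0,$$
so $Q$ is shift-invariant. As $\mathbb P$ is shift-invariant too, $\omega\mapsto\tau_v\mu[\tau_{-v}\omega]$ is another disintegration of $Q$. It therefore equals $\mu[\omega]$ almost surely. Together with Remark 1.2, this gives (1.5).

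*Moments and tilt.* The function $\eta(b)^2$ is continuous and nonnegative, so Proposition 3.3 gives $Q(\eta(b)^2)\le K$. The same proposition makes $\eta(b_i)$ uniformly integrable under the measures $Q_N$, so $Q(\eta(b_i))=u_i$. By shift-invariance of $Q$, (3.1) holds for every bond. ∎

*Proof of Theorem 1.3(b).* Take $a:=A$, $U_b:=V_b$ and
$$M_b:=\max\Big\{C_2R^2,\ \sup_{s\in\mathbb Q}\big(As^2-V_b(s)\big)\Big\}.$$
By (1.2), almost surely $M_b\le C_2R^2+|B_b|$ and (2.1) holds. This defines, almost everywhere, a measurable map $\mathbf V\mapsto\omega(\mathbf V)\in\Omega$ that commutes with shifts. Apply Theorem 3.1 to the law of $\omega(\mathbf V)$. The map $\mathbf V\mapsto\mu[\omega(\mathbf V)]$, modified on a null set as in Remark 1.2, has all the required properties. ∎

## 4. Model A

### 4.1. The random field as a divergence

**Definition 4.1.** A stationary random field $\xi$ is an *$L^2$ divergence* if there is a measurable map $\xi\mapsto h[\xi]\in\mathbb R^{\mathcal E}$ with $\mathbb E\,h(b)^2<\infty$ for all $b$ such that, almost surely, $h[\tau_v\xi]=\tau_vh[\xi]$ for all $v$ and
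$$\sum_x\xi(x)f(x)=\sum_{b\in\mathcal E}h(b)\nabla f(b)\qquad\text{for all finitely supported }f. \tag{4.1}$$

**Lemma 4.2.** *If $d\ge3$, every i.i.d. field with mean zero and finite variance is an $L^2$ divergence.*

*Proof.* We first treat a unit source at the origin. What is needed is a finite-energy flow to infinity. Its existence is the classical criterion for transience [13], and we include the short argument.

Let $\mathrm dk$ be normalized Lebesgue measure on $[-\pi,\pi]^d$, and put
$$\lambda(k):=\sum_{j=1}^d|e^{\mathrm ik_j}-1|^2\ge4|k|^2/\pi^2.$$
Since $d\ge3$, the constant $c_d:=\int\lambda^{-1}\,\mathrm dk$ is finite. For finitely supported $f$ with Fourier transform $\hat f$, the Cauchy–Schwarz inequality and Parseval's identity give
$$f(0)^2=\Big|\int\hat f\,\mathrm dk\Big|^2\le c_d\int\lambda|\hat f|^2\,\mathrm dk=c_d\sum_b\nabla f(b)^2.$$
So $\nabla f\mapsto f(0)$ is a bounded linear functional on a subspace of $\ell^2(\mathcal E)$. By the Riesz representation theorem, it is the inner product with some $\theta\in\ell^2(\mathcal E)$. Applying this to translates of $f$, we get
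$$f(x)=\sum_b\theta(b-x)\nabla f(b),\qquad x\in\mathbb Z^d. \tag{4.2}$$

Now superpose the translates of $\theta$:
$$h[\xi](b):=\sum_x\xi(x)\,\theta(b-x).$$
The summands are orthogonal in $L^2(\mathbb P)$ and $\theta\in\ell^2(\mathcal E)$. Hence the series converges in $L^2(\mathbb P)$, independently of the order of summation, and
$$\mathbb E\,h(b)^2\le\|\theta\|_2^2\;\mathbb E\,\xi(0)^2.$$
Fix measurable real-valued versions of these sums. Reindexing gives $h[\tau_v\xi](b)=h[\xi](b-v)$ almost surely.

For a fixed $f$, multiply (4.2) by $\xi(x)$ and sum over $x$. Only finitely many $b$ contribute, so (4.1) holds almost surely for this $f$. It then holds almost surely for all the indicators $\mathbf 1_{\{y\}}$ at once, and by linearity for all finitely supported $f$. ∎

### 4.2. Reduction to random potentials

Theorem 1.3(a) follows from Lemma 4.2 and the next proposition.

**Proposition 4.3.** *Let $d\ge1$, let $V$ be continuous and satisfy (1.1), and let the stationary field $\xi$ be an $L^2$ divergence. Then, for every $u\in\mathbb R^d$, the Hamiltonian of model A has a shift-covariant random gradient Gibbs measure satisfying (1.6).*

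*Proof.* Take $a:=A/2$ and define $\omega(\xi)$ by
$$U_b(s):=V(s)+h(b)s,\qquad M_b:=|B|+\max_{|s|\le R}|V(s)|+\frac{AR^2}2+\frac{h(b)^2}{2A}.$$
The inequality $|h(b)s|\le\frac A2s^2+\frac{h(b)^2}{2A}$ gives (2.1), and $\mathbb EM_b<\infty$. Also $\omega(\tau_v\xi)=\tau_v\omega(\xi)$ almost surely, so the law of $\omega(\xi)$ is shift-invariant. Let $\mu$ be given by Theorem 3.1 for this law.

Suppose that $\xi$ satisfies (4.1). Then for every finite $\Lambda$, every $\psi$ and every $f\in\mathbb R^\Lambda$,
$$H_\Lambda[\xi](\psi+f)-\sum_{b\in\mathcal E_\Lambda}U_b\big(\nabla\psi(b)+\nabla f(b)\big)=\sum_{x\in\Lambda}\xi(x)\psi(x)-\sum_{b\in\mathcal E_\Lambda}h(b)\nabla\psi(b).$$
The right-hand side does not depend on $f$, so it cancels in the normalization. Thus, almost surely,
$$\mu_\Lambda^\rho[\xi]=\mu_\Lambda^\rho[\omega(\xi)]\qquad\text{for all }\Lambda\text{ and }\rho.$$
It follows that $\xi\mapsto\mu[\omega(\xi)]$ satisfies (1.4) and (1.5) almost surely, and (3.1) gives (1.6). Remark 1.2 completes the proof. ∎

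## Appendix: Why nothing is lost by moving the field to the bonds

For the potentials considered in [4], the hypothesis of Proposition 4.3 is also necessary. The necessity is the divergence equation of [8, Proposition 2.2], whose derivation we repeat.

**Proposition A.1.** *Let $d\ge1$ and $u\in\mathbb R^d$. Let $V\in C^2(\mathbb R)$ be even and satisfy (1.1) and $V''\le C_2$ for some $C_2>0$. Let $\xi$ be any stationary field. Then the Hamiltonian of model A has a shift-covariant random gradient Gibbs measure satisfying (1.6) if and only if $\xi$ is an $L^2$ divergence.*

*Proof.* Sufficiency is Proposition 4.3. Conversely, let $\mu[\xi]$ be such a measure. By (1.1), Taylor's formula and $V'(0)=0$,
$$-B\le V\Big(s-\frac{V'(s)}{C_2}\Big)\le V(s)-\frac{V'(s)^2}{2C_2}\le V(0)+\frac{C_2}2s^2-\frac{V'(s)^2}{2C_2}.$$
Hence $V'(s)^2\le C(1+s^2)$ for some constant $C$. By (1.5), (1.6) and Jensen's inequality, the field
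$$h[\xi](b):=-\int\mu[\xi](\mathrm d\eta)\,V'(\eta(b))$$
is almost surely defined, covariant and square-integrable.

The function $t\mapsto\exp(-H_{\{x\}}[\xi](\psi+t\mathbf 1_{\{x\}}))$ and its derivative have Gaussian decay, so the derivative integrates to zero. In other words, for every $\rho\in\chi$,
$$\xi(x)+\sum_b\nabla\mathbf 1_{\{x\}}(b)\int\mu_{\{x\}}^\rho[\xi](\mathrm d\eta)\,V'(\eta(b))=0.$$
Integrating over $\rho$ with respect to $\mu[\xi]$ and using (1.4) gives (4.1) for $f=\mathbf 1_{\{x\}}$. The general case follows by linearity. ∎
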